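\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\Reg}{\mathrm{Reg}}
\newcommand{\dist}{\mathrm{dist}}
\newcommand{\clamp}{\mathrm{clamp}}

\title{The outcomes of gradient ascent in games:\\ a complete description, and PPAD-completeness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine which distributions of play projected gradient ascent can sustain in a game, and how hard it is to find one. First, we prove a converse to Ahunbay's theorem that gradient ascent approximates a first-order coarse correlated equilibrium. Every $\epsilon$-approximate equilibrium of this kind can be sustained forever by gradient ascent with small steps, up to Wasserstein distance and mean gradient error $O(\epsilon^{1/3})$. The constant is absolute, and the action sets are arbitrary compact convex sets. Consequently, a time-average guarantee survives small gradient errors exactly when Lyapunov functions certify it.

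Second, we prove that the long run of gradient ascent is as hard as Nash equilibrium. Given a bimatrix game, it is PPAD-complete to find a mixed strategy within constant total variation distance of \emph{any} limit point, long-run average or chain recurrent point of gradient ascent, even when the solver chooses the starting point and the step sizes. The two results together show that sampling a first-order coarse correlated equilibrium of a bimatrix game is PPAD-hard when $\epsilon$ is given in binary.
\end{abstract}

\tableofcontents

\section{Introduction}

Suppose that the players of a smooth game repeatedly move a little along the gradients of their own utilities, and project back onto their action sets. We ask which outcomes this process can have, and how hard it is to find one of them. Write $g$ for the vector of utility gradients. Ahunbay \cite{Ahu} showed that the time-average play $\sigma$ nearly satisfies
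\begin{equation}\label{eq:main}
\E_{x\sim\sigma}\ip{\nabla h(x)}{g(x)}\le 0
\end{equation}
for every smooth $h$ whose gradient points into the set of action profiles. Such distributions are called first-order, or \emph{local}, coarse correlated equilibria (CCE). They exist without concavity, they refine the usual CCE of normal-form games, and error $\epsilon$ in (\ref{eq:main}) is reached in $\mathrm{poly}(1/\epsilon)$ steps. Two questions motivate this paper.

\vspace{8pt}\noindent\textbf{Are any inequalities still missing?} The stated primary aim of \cite{Ahu} is to find the constraints that gradient ascent satisfies beyond no-external regret, so that its true performance can be certified by duality. We now know which strategy modifications yield such constraints against an adversary \cite{Ahu,CDLWZ25,SFJ}. That does not tell us whether a distribution satisfying all of them can actually arise. Dually, it does not tell us whether every valid guarantee has a certificate, which is the ``dual closure'' problem of \cite{Ahu}.

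\vspace{8pt}\noindent\textbf{Is the long run easier than Nash equilibrium?} Nash equilibria are PPAD-hard to find \cite{DGP,CDT}. An influential response is to take the limit behaviour of a learning process as the solution of a game \cite{PP}. For gradient ascent this is a true relaxation, since it admits cycles and chaotic sets alongside the Nash equilibria. There is some reason to hope that it is tractable: the process is easy to run, and its averages approach the CCE polytope, which linear programming handles exactly. Can we find \emph{some} long-run outcome efficiently?

\subsection{Our results \& contributions}

Our first result is that no further inequality is robust to small errors. Scale the utilities so that $g$ is bounded by $1$ and $1$-Lipschitz. Let $\Reg(\sigma)$ be the largest violation of (\ref{eq:main}) by a normalised $h$, and let $W_1$ be the Wasserstein distance. Some players may be adversarial. Formal definitions are in Section \ref{sec:prelim}.

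\begin{theorem}\label{thm:complete}
Consider any smooth game with compact convex action sets. Let $\Reg(\sigma)\le\epsilon$ and $\eta\in(0,1]$. Then there is a random run of projected gradient ascent, with step size $\eta$ and inexact gradients, such that at \emph{every} round the law of play is within $W_1$-distance $38(\epsilon+\eta)^{1/3}$ of $\sigma$, and the expected gradient error is at most $76(\epsilon+\eta)^{1/3}$.
\end{theorem}

The constants do not depend on the dimension, the number of players or the shape of the action sets. Conversely, long runs with small steps and errors have small regret (Proposition \ref{prop:sound}). Dual closure follows: a time-average bound holds under vanishing gradient errors if and only if Lyapunov functions certify it to every accuracy (Corollary \ref{cor:dual}). The errors cannot be dropped from this statement (Example \ref{ex:pennies}).

Our main result answers the second question. In a bimatrix game, call $(p^t,y^t)_{t\ge0}$ a \emph{trajectory} if both players use exact projected gradient ascent, from some starting point, with some common step sizes satisfying $\eta_t\to0$ and $\sum_t\eta_t=\infty$.

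\begin{theorem}\label{thm:ppad}
There is an absolute constant $c>0$ such that each of the following problems is PPAD-complete. Given a bimatrix game with rational payoffs, find a vector within $\ell_1$-distance $c$ of
\begin{enumerate}
\item[(a)] an accumulation point of the row player's iterates $p^t$, along some trajectory;
\item[(b)] an accumulation point of her averages $\frac1T\sum_{t<T}p^t$, along some trajectory;
\item[(c)] her strategy in some chain recurrent profile.
\end{enumerate}
Moreover, suppose a randomised algorithm samples from an $\epsilon$-local CCE of any bimatrix game in time polynomial in the size of the game and $\log(1/\epsilon)$. Then every problem in PPAD has a randomised polynomial-time algorithm. This holds even if the sampled row strategy is only correct up to $\ell_1$-Wasserstein distance $c/10$.
\end{theorem}

Here ``PPAD-complete'' means equivalent to bimatrix Nash equilibrium under polynomial-time reductions; we do not claim that solutions are easy to verify. Thus it is easy to \emph{almost satisfy} the inequalities (\ref{eq:main}), but hard to get \emph{near} a distribution that satisfies them. Our games have payoffs with polynomially many bits and exponentially separated scales. In them, Lyapunov certificates exist but cannot be evaluated efficiently unless $\mathrm{PPAD}\subseteq\mathrm{PLS}$ (Corollary \ref{cor:pls}). This limits the systematic construction of certificates, about which \cite{Ahu} also asks.

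\subsection{Technical summary \& overview}

For Theorem \ref{thm:complete}, transport duality shows that if no suitable run exists, then a Lipschitz function separates $\sigma$ from all stationary runs. We regularise this function twice, obtaining a smooth function whose gradient points into the action set. The regularisation loses no factor of the dimension.

For Theorem \ref{thm:ppad}, the usual reductions do not suffice, because they control only rest points. We must control every orbit, and we cannot expect gadgets to settle down, since the gradient field of a bimatrix game has zero divergence on every face. The construction has three parts.

First, we modify a planar Brouwer field so that it has no uninformative cycles. The low-order digits of each coordinate name a candidate fixed point, and any short interval names a fine net of candidates. We place a trap wherever the named candidate is a solution. An orbit then either sits at a fixed point, or moves and is trapped.

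Second, we implement this system in a bimatrix game. The row player is slow, and her strategy stores the planar state and the gate values of a circuit. The column player is fast, so on average he best responds, and each of his actions pushes her in a prescribed direction. Third, we store the solution in an error-correcting code, which gives hardness at constant distance.

\begin{center}
\begin{tabular}{ll}
\hline
\textbf{Completeness of local CCE} & \\
Smoothing a Lipschitz certificate & Lemma \ref{lem:smooth}\\
Stationary runs, dual closure & Proposition \ref{prop:stat}, Corollary \ref{cor:dual}\\
\hline
\textbf{Hardness of the long run} & \\
The planar system & Proposition \ref{prop:relay}\\
The bimatrix game & Theorem \ref{thm:game}\\
Consequences & Section \ref{sec:conseq}\\
\hline
\end{tabular}
\end{center}

\subsection{Related work}

Local equilibria of non-concave games were studied in \cite{CDLWZ24} and generalised to gradient fields in \cite{Ahu}. The guarantees of gradient ascent were then developed through quadratic and cubic potentials \cite{AB,AZL}, proximal deviations \cite{CDLWZ25} and exact forms \cite{SFJ}. The converse results in \cite{Ahu,SFJ} identify the deviations against which there is no regret. Theorem \ref{thm:complete} instead identifies the outcomes, and it covers self-play.

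In exact, continuous-time form, the principle behind Theorem \ref{thm:complete} is classical. Measures that annihilate gradients are superpositions of trajectories \cite{Ber}, and auxiliary functions give sharp bounds on time averages of smooth flows \cite{TGD}. See \cite{BR} for stochastic approximation and \cite{CTH} for constrained dynamics. What we add is a polynomial, dimension-free estimate for approximate equilibria and discrete projected steps. Its proof combines the regularisation of Lasry and Lions \cite{LL} with the proximal aiming argument of control theory \cite{CLSS}.

Predicting where a learning dynamic goes from \emph{prescribed} initial conditions can be uncomputable \cite{AFP,Hir}, and locating limit cycles of planar systems given by circuits is PSPACE-complete \cite{PV}. Our problems accept any outcome from any start, so they are no harder than Nash equilibrium, and those lower bounds do not apply.

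Rest points of gradient descent are complete for $\mathrm{PPAD}\cap\mathrm{PLS}$ when the objective can be evaluated \cite{FGHS}. A recent preprint \cite{True} shows PPAD-hardness when only a circuit for the gradient is given. Approximate fixed sets of bounded size are PPAD-hard for efficiently computable maps \cite{ADFGSZ}. Responding to a conjecture of \cite{BPP}, Wang \cite{Wan} designs efficiently computable dynamics whose orbits carry out a search and converge to Nash equilibrium. Our planar system also lets the orbit do the search. In \cite{True,ADFGSZ,Wan}, however, the update rule itself is an arbitrary circuit or algorithm. Here it is ordinary gradient ascent, the input is a pair of matrices, and the accuracy is constant. Our encoding of gates as a parametrised linear program follows Mehta \cite{Meh}.

\section{Games, Runs \& Notions of Equilibrium}\label{sec:prelim}

A set $\hat N$ of players use gradient ascent. Their action sets are compact and convex, with product $X\subseteq\R^D$. The other players jointly choose a point $\omega$ of a compact metric space $\Omega$. In self-play $\Omega$ is a point and we omit it. We give $X\times\Omega$ the sum of the two metrics. The norm $\|\cdot\|$ is Euclidean, and $\Pi_X$ is the Euclidean projection.

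We assume that $g(x,\omega)=(\nabla_iu_i(x,\omega))_{i\in\hat N}$ is continuous, and Lipschitz in $x$ uniformly in $\omega$. Multiplying all utilities by a constant only rescales the step sizes. We therefore assume that $\|g\|\le1$ and that $g$ is $1$-Lipschitz in $x$. One step of gradient ascent is
\[
\Gamma_\eta(x,\omega)=\Pi_X[x+\eta g(x,\omega)].
\]

\begin{definition}
Let $\cH$ be the set of $C^1$ functions $h$ such that, on $X$, the gradient $\nabla h$ is bounded by $1$, is $1$-Lipschitz, and lies in the tangent cone of $X$. For a distribution $\sigma$ on $X\times\Omega$, put
\[
\Reg(\sigma)=\sup_{h\in\cH}\E_\sigma\ip{\nabla h(x)}{g(x,\omega)} .
\]
We call $\sigma$ an \textbf{$\epsilon$-local CCE} if $\Reg(\sigma)\le\epsilon$.
\end{definition}

For $h\in\cH$, projecting $\nabla h$ onto the tangent cone does nothing, and projecting $g$ can only increase $\ip{\nabla h}{g}$. So both the $\epsilon$-local and the $\epsilon$-stationary CCE of \cite{Ahu} have regret $O(\epsilon)$, and our theorems apply to both.

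\begin{definition}
A \textbf{run} with step sizes $\eta_t>0$ and errors $e^t$ is a finite or infinite sequence in $X\times\Omega$ with
\[
x^{t+1}=\Gamma_{\eta_t}(x^t,\omega^t)+\eta_te^t.
\]
The \textbf{duration} of a set $I$ of rounds is $\sum_{t\in I}\eta_t$. The run is \textbf{$\delta$-accurate} if all $\eta_t\le\delta$ and $\sum_{t\in I}\eta_t\|e^t\|\le\delta(1+\sum_{t\in I}\eta_t)$ for every interval $I$ of rounds. In self-play, $x$ is \textbf{chain recurrent} if for every $\delta>0$ some $\delta$-accurate run of duration at least $1$ leads from $x$ back to $x$.
\end{definition}

A run has \textbf{gradient errors} $\hat e^t$ if $x^{t+1}=\Pi_X[x^t+\eta_t(g(x^t,\omega^t)+\hat e^t)]$. Projection is non-expansive, so in this case $\|e^t\|\le\|\hat e^t\|$. The next proposition is the guarantee of \cite{Ahu,AB,CDLWZ25}, with errors added.

\begin{proposition}\label{prop:sound}
Every $h\in\cH$ satisfies $h(\Gamma_\eta(x,\omega))-h(x)\ge\eta\ip{\nabla h(x)}{g(x,\omega)}-\frac32\eta^2$. Hence the time-average play of $T$ rounds of a run with constant step size $\eta$ has regret at most
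\[
\frac{\mathrm{diam}(X)}{\eta T}+\frac{3\eta}2+\frac1T\sum_{t<T}\|e^t\|.
\]
\end{proposition}

\begin{proof}
Write $x^+=\Gamma_\eta(x,\omega)=x+\eta g-n$. Then $n$ is normal to $X$ at $x^+$, and $\|n\|,\|x^+-x\|\le\eta$. Since $\nabla h(x^+)$ is tangent, $\ip{\nabla h(x)}n\le\ip{\nabla h(x^+)}n+\eta^2\le\eta^2$. Combine this with $h(x^+)-h(x)\ge\ip{\nabla h(x)}{x^+-x}-\eta^2/2$. For the second claim, an error changes $h$ by at most $\eta\|e^t\|$, and the sum over $t$ telescopes.
\end{proof}

\section{First-Order Coarse Equilibria are a Complete Description}

\subsection{Smoothing a Lipschitz certificate}

\begin{lemma}\label{lem:smooth}
Let $V:X\to\R$ and $q:X\times\Omega\to\R$ be $1$-Lipschitz, and suppose that everywhere
\begin{equation}\label{eq:diss}
q(x,\omega)+\frac{V(\Gamma_\eta(x,\omega))-V(x)}\eta\ge\gamma .
\end{equation}
Then for every $\lambda\in(0,1/2]$ there is an $h$ with $\lambda^2h/3\in\cH$ such that everywhere
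\[
q(x,\omega)+\ip{\nabla h(x)}{g(x,\omega)}\ge\gamma-34\lambda-\frac\eta{2\lambda}.
\]
\end{lemma}

\begin{proof}
For $w,x\in\R^D$, define
\[
S(w)=\max_{x'\in X}\Big[V(x')-\frac{\|x'-w\|^2}{2\lambda}\Big],\qquad
h(x)=\min_{w\in\R^D}\Big[S(w)+\frac{\|x-w\|^2}{2\lambda^2}\Big].
\]
The function $\tilde S(w)=S(w)+\|w\|^2/(2\lambda)$ is a maximum of affine functions. Its subdifferential at $w$ is $1/\lambda$ times the convex hull of the maximisers in $S(w)$. So the minimisation defining $h(x)$ is strongly convex, and its solution $w$ is determined by
\[
x/\lambda^2\in\partial\tilde S(w)+(\lambda^{-2}-\lambda^{-1})w .
\]
By monotonicity of $\partial\tilde S$, the map $x\mapsto w$ is $2$-Lipschitz. Thus $h$ is differentiable, and its gradient $v=(x-w)/\lambda^2$ is $3\lambda^{-2}$-Lipschitz. The same condition says that $v$ is a convex combination of vectors $v_i=(x_i-w)/\lambda$, where the $x_i\in X$ are maximisers in $S(w)$.

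Now let $x\in X$. The point $x+(\lambda-\lambda^2)v=w+\lambda v$ is a convex combination of the $x_i$. It lies in $X$, so $v$ is tangent to $X$ at $x$.

Put $a=\|x-w\|=\lambda^2\|v\|$ and $b=\max_i\|x_i-w\|$. Then $b\ge\lambda\|v\|\ge2a$. Comparing the farthest $x_i$ with $x$ in the definition of $S(w)$ gives $b^2\le a^2+2\lambda(a+b)$. Hence $b-a\le2\lambda$ and $b\le4\lambda$, and so
\[
\|v\|,\|v_i\|\le4,\qquad\|x-w\|\le4\lambda^2,\qquad\|x_i-x\|\le6\lambda .
\]
In particular, $\lambda^2h/3\in\cH$.

Fix $\omega$, and write $g_i=g(x_i,\omega)$ and $x_i^+=\Gamma_\eta(x_i,\omega)=x_i+\eta g_i-n$. The vector $n$ is normal at $x_i^+$ and has norm at most $\eta$. Therefore $\ip n{x_i^+-w}\ge\ip n{x-w}\ge-4\eta\lambda^2$, which gives
\[
\|x_i^+-w\|^2\le\|x_i+\eta g_i-w\|^2+8\eta\lambda^2.
\]
Since $x_i$ is a maximiser,
\[
V(x_i^+)-V(x_i)\le\frac{\|x_i^+-w\|^2-\|x_i-w\|^2}{2\lambda}\le\eta\Big(\ip{v_i}{g_i}+\frac\eta{2\lambda}+4\lambda\Big).
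\]
Insert this into (\ref{eq:diss}) at $x_i$. Replacing $x_i$ by $x$ costs at most $6\lambda$ in $q$, and at most $24\lambda$ in $\ip{v_i}{g_i}$. Averaging over $i$ proves the claim.
\end{proof}

\subsection{From equilibria to runs}

\begin{proposition}\label{prop:stat}
Let $\Reg(\sigma)\le\epsilon$ and $\eta\in(0,1]$. There is a stationary random run with step size $\eta$ whose law $\nu$ at each round satisfies
\[
W_1(\nu,\sigma)+\E\|e^t\|\le38(\epsilon+\eta)^{1/3}.
\]
\end{proposition}

\begin{proof}
For a distribution $\nu$ on $X\times\Omega$, let $\nu_X$ be its marginal on $X$, and let $\nu^+$ be its image under $\Gamma_\eta$. Put $J(\nu)=W_1(\nu,\sigma)+W_1(\nu^+,\nu_X)/\eta$ and $\lambda=(\epsilon+\eta)^{1/3}$. We claim that $\min J\le38\lambda$. Since $J(\sigma)\le1$, we may assume $\lambda\le1/2$.

By Kantorovich--Rubinstein duality, $J(\nu)$ is the supremum of $\E_\nu[q+(V\circ\Gamma_\eta-V)/\eta]-\E_\sigma q$ over $1$-Lipschitz $q$ and $V$. This expression is linear in $(q,V)$, and is affine and continuous in $\nu$, which ranges over a weakly compact convex set. By the minimax theorem,
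\[
\min_\nu J(\nu)=\sup_{q,V}\big[\gamma(q,V)-\E_\sigma q\big],
\]
where $\gamma(q,V)$ is the minimum of the left side of (\ref{eq:diss}). Integrating Lemma \ref{lem:smooth} against $\sigma$ bounds each bracket by $3\epsilon/\lambda^2+34\lambda+\eta/(2\lambda)\le38\lambda$.

Let $\nu$ be a minimiser, and draw $(x^0,\omega^0)\sim\nu$. Given $\Gamma_\eta(x^t,\omega^t)$, draw $x^{t+1}$ from an optimal coupling of $\nu^+$ with $\nu_X$. Then draw $\omega^{t+1}$ from $\nu$ conditioned on $x^{t+1}$. This run is stationary, and $\E\|e^t\|=W_1(\nu^+,\nu_X)/\eta$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:complete}]
It remains to move the errors inside the projection. Take the run of Proposition \ref{prop:stat}. Define a second run, with the same $\omega^t$, by $\hat x^0=x^0$ and the gradient errors
\[
\hat e^t=g(x^t,\omega^t)-g(\hat x^t,\omega^t)+x^t-\hat x^t .
\]
Then $\hat x^{t+1}=\Pi_X[x^t+\eta g(x^t,\omega^t)+(1-\eta)(\hat x^t-x^t)]$, so
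\[
\|\hat x^{t+1}-x^{t+1}\|\le(1-\eta)\|\hat x^t-x^t\|+\eta\|e^t\|.
\]
By induction, $\E\|\hat x^t-x^t\|\le\E\|e^0\|$ for every $t$. Since $\|\hat e^t\|\le2\|\hat x^t-x^t\|$, both bounds follow.
\end{proof}

\begin{example}\label{ex:half}
The exponent cannot exceed $1/2$. Let $X=[-1,1]$ and $g(x)=-x$, and let $\sigma$ be uniform on $\{\pm\sqrt\epsilon\}$. Then $\Reg(\sigma)\le\epsilon$. Every run satisfies $|x^{t+1}|\le(1-\eta)|x^t|+\eta|e^t|$, so $\limsup_t\E|x^t|\le\sup_t\E|e^t|$. Any uniform bounds on the distance to $\sigma$ and on the mean error therefore sum to at least $\sqrt\epsilon$.
\end{example}

\subsection{Dual closure}

Let $q:X\times\Omega\to\R$ be Lipschitz. Consider all runs with constant step size $\eta\le\delta$, length $T\ge1/(\eta\delta)$ and average gradient error at most $\delta$. Let $\gamma^*(q)$ be the limit, as $\delta\downarrow0$, of the infimum of $\frac1T\sum_{t<T}q(x^t,\omega^t)$ over these runs.

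\begin{corollary}\label{cor:dual}
With $h$ ranging over non-negative multiples of functions in $\cH$,
\[
\gamma^*(q)=\min_{\sigma:\,\Reg(\sigma)=0}\E_\sigma q=\sup_h\ \min_{x,\omega}\big[q(x,\omega)+\ip{\nabla h(x)}{g(x,\omega)}\big].
\]
\end{corollary}

\begin{proof}
The second equality is the minimax theorem. Proposition \ref{prop:sound} shows that $\gamma^*(q)$ is at least the right side. Now let $\Reg(\sigma)=0$, and take the first $\lceil\eta^{-2}\rceil$ rounds of the run in Theorem \ref{thm:complete}. The time average of $q+\eta^{-1/6}\|\hat e^t\|$ has expectation at most $\E_\sigma q+O(\eta^{1/6})$. Some realisation does at least as well. As $q$ is bounded, its average gradient error is $O(\eta^{1/6})$. Letting $\eta\to0$ gives $\gamma^*(q)\le\E_\sigma q$.
\end{proof}

For error-free gradient ascent, which is how \cite{Ahu} poses the question, dual closure is false.

\begin{example}\label{ex:pennies}
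In matching pennies, $X=[-1,1]^2$ and $g(x)=(-x_2,x_1)$. Take $\eta_t=1/\sqrt{t+1}$. A step either multiplies $\|x\|^2$ by $1+\eta_t^2$ or ends on the boundary. Hence $\|x^t\|\ge\min\{1,\|x^0\|\sqrt{t+1}\}$. Let $q(x)=-\max\{0,\frac14-|\,\|x\|-\frac12|\}$. From each starting point, $q$ vanishes at all but finitely many iterates, so its time average is at least $-O(1/T)$. But the uniform distribution on the circle of radius $1/2$ has zero regret and gives $q$ the mean $-1/4$. No Lyapunov function certifies a bound above $-1/4$.
\end{example}

\section{A Planar System whose Every Orbit Finds a Fixed Point}\label{sec:planar}

A \emph{linear circuit} uses rational constants, addition, multiplication by rational constants, $\max$ and $\min$. We write $\clamp$ for coordinatewise truncation to $[0,1]$. In this section and for the registers of Section \ref{sec:reg}, distances in the plane are in $\|\cdot\|_\infty$. We reduce from the following problem.

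\begin{theorem}[Mehta \cite{Meh}]\label{thm:mehta}
Given a linear circuit computing $F_0:[0,1]^2\to[0,1]^2$, it is PPAD-hard to find a fixed point of $F_0$.
\end{theorem}

Put $F(s)=\frac14+\frac12F_0(\clamp(2s-\frac12))$. This maps $\R^2$ into $[\frac14,\frac34]^2$, and its fixed points give those of $F_0$. Let $f(s)=F(s)-s$ and $r(s)=\|f(s)\|_\infty$. Let $\Lambda\ge1$ be a power of two, of polynomial bit length, that bounds the Lipschitz constant of $f$.

Approximate fixed points can be rounded in the standard way \cite{EY}. Given a rational $s$, record which argument each $\max$ and $\min$ selects. The inputs consistent with these selections form a polyhedron on which $F$ is affine. Minimising $r$ over it is a linear program of polynomial size, so its value is either $0$ or at least $2^{-\mathrm{poly}}$. We can therefore fix a power of two $\alpha\le1/8$, of polynomial bit length, such that
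\begin{equation}\label{eq:round}
\text{any rational $s$ with $r(s)\le2\alpha$ yields a fixed point of $F$ in polynomial time.}
\end{equation}
Set
\[
\Theta=\alpha/\Lambda,\qquad\Delta=\Theta/64=2^{-L},\qquad\rho=\Delta^3/32,\qquad\beta=\alpha/2 .
\]

\subsection{Traps}

Let $Z(\theta)=1-|2\theta-1|$ be the tent map. Its iterate $Z^k$ maps each dyadic subinterval of $[0,1]$ of length $2^{-k}$ affinely onto $[0,1]$. For $\theta\in\R$, write $\bar\theta=\clamp(\theta)$ and define
\begin{align*}
\psi(\theta)&=\big(Z^L(\bar\theta),Z^{2L}(\bar\theta)\big), & \phi(\theta)&=r(\psi(\theta)),\\
A(\theta)&=\max\{0,\,8-16\phi(\theta)/\alpha\}, & o(\theta)&=8\big(Z^{3L+1}(\bar\theta)-Z^{3L}(\bar\theta)\big),\\
w(\theta)&=\max\{-A(\theta),\min\{A(\theta),o(\theta)\}\}.
\end{align*}
Thus $\theta$ names the candidate $\psi(\theta)$, and $w$ is a fast oscillation which is switched on only where that candidate is a solution. The map $\psi$ is $\Delta^{-2}$-Lipschitz. So $\phi$ varies by at most $\Lambda\Delta=\alpha/64$ over a distance $\Delta^3$. Both $A$ and $o$ are $24\Delta^{-3}$-Lipschitz, so $w$ varies by at most $3/4$ over a distance $\rho$.

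\begin{lemma}\label{lem:w}
\begin{enumerate}
\item If $\theta\notin(0,1)$ or $\phi(\theta)\ge\alpha/2$, then $w(\theta)=0$.
\item Every subinterval of $[0,1]$ of length $2\Delta$ contains a point with $w\ge4$ and a point with $w\le-4$.
\item Every interval of length $2\Delta^3$ contains an interval of length $\rho$ on which $w\ge0$, and one on which $w\le0$.
\end{enumerate}
\end{lemma}

\begin{proof}
The first claim holds because $Z(0)=Z(1)=0$, and $A=0$ where $\phi\ge\alpha/2$.

On a dyadic subinterval of $[0,1]$ of length $\Delta^3$, the value $a=Z^{3L}(\theta)$ sweeps $[0,1]$ affinely, and $o=8(Z(a)-a)$. This is non-negative for $a\le2/3$ and non-positive for $a\ge2/3$. Since $w$ lies between $0$ and $o$, and vanishes outside $(0,1)$, the third claim follows. Note also that $o=4$ at $a=1/2$, and $o=-8$ at $a=1$.

An interval as in the second claim contains a dyadic interval $I$ of length $\Delta$. The set $\psi(I)$ is the graph of $Z^L$, which passes within $\Delta$ of every point of $[0,1]^2$, and so of a fixed point of $F$. Thus $\phi\le\alpha/64$ somewhere in $I$. On a dyadic subinterval of $I$ of length $\Delta^3$ containing this point, $\phi\le\alpha/32$ and $A\ge4$. There, $o$ takes the values $4$ and $-8$.
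\end{proof}

\subsection{Relay sequences}

Our planar field is
\[
G_k(s)=f_k(s)+w(s_k),\qquad k=1,2 .
\]
It has a linear circuit of polynomial size. Note that $G_k\ge1/4$ if $s_k\le0$, and $G_k\le-1/4$ if $s_k\ge1$. The game will follow only the signs of this field.

\begin{definition}
Let $0<\lambda\le\rho/7$. A finite or infinite sequence $(s^{(n)})$ in $[-3,3]^2$ is a \textbf{$\lambda$-relay sequence} if each increment $s_k^{(n+1)}-s_k^{(n)}$ has absolute value at most $6\lambda$, is at least $\lambda$ when $G_k(s^{(n)})\ge\beta$, and is at most $-\lambda$ when $G_k(s^{(n)})\le-\beta$.
\end{definition}

Each state names three \textbf{candidates}: $\psi_0(s)=s$, $\psi_1(s)=\psi(s_1)$ and $\psi_2(s)=\psi(s_2)$.

\begin{proposition}\label{prop:relay}
In a $\lambda$-relay sequence, all but at most $5/\lambda$ indices $n$ satisfy $r(\psi_i(s^{(n)}))\le\alpha$ for some $i$. If the sequence is infinite, then for some $i$ and $n_1$ the set $\{\psi_i(s^{(n)}):n\ge n_1\}$ has diameter at most $\Theta/10$, and $r\le\alpha$ on it.
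\end{proposition}

\begin{proof}
We use one observation repeatedly. Suppose that, from some index on, $G_k(s^{(n)})\ge\beta$ whenever $s^{(n)}_k\in[\theta,\theta+\rho]$. Then once $s_k\ge\theta$, all later values of $s_k$ are at least $\theta+\lambda$. Indeed, from inside the interval $s_k$ rises by at least $\lambda$, and from above it $s_k$ falls by at most $6\lambda\le\rho-\lambda$. We call such an interval a \emph{floor}, and define \emph{ceilings} symmetrically.

Each coordinate enters $[0,1]$ within $3/\lambda+1$ steps, say at the value $\theta$. If $\theta<2\Delta$, use the floor $[-\rho,0]$. Otherwise Lemma \ref{lem:w} gives $\theta'\in[\theta-2\Delta,\theta]$ with $w(\theta')\ge4$. On $[\theta',\theta'+\rho]$ we have $w\ge3$ and $f_k\ge-1$, so this is a floor. Either way, $s_k$ never falls below $\theta-2\Delta-\rho$. Symmetrically, it never exceeds $\theta+2\Delta+\rho$. After at most $3/\lambda+1$ steps, the sequence therefore stays in a square $S$ of side $5\Delta\le\Theta/10$.

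If $r\le\alpha$ on $S$, both claims hold with $i=0$. Otherwise, as $f$ varies by at most $5\alpha/64$ on $S$, some $f_k$ has constant sign and absolute value at least $\beta$ on $S$. Say it is positive; the other case is symmetric.

Suppose that $\phi(s_k^{(n)})>\alpha$. Then $w$ vanishes on $[s_k^{(n)},s_k^{(n)}+\rho]$, so this interval is a floor. All later values of $s_k$ are then at least $s_k^{(n)}+\lambda$. This can happen at most $5\Delta/\lambda+1$ times in $S$, which proves the first claim.

By the third part of Lemma \ref{lem:w}, every interval $[s_k^{(n)}-2\Delta^3,s_k^{(n)}]$ contains a floor. So $\limsup s_k^{(n)}-\liminf s_k^{(n)}\le2\Delta^3$. A tail of $\psi(s_k^{(n)})$ therefore has diameter at most $3\Delta\le\Theta/10$, which proves the second claim with $i=k$.
\end{proof}

\section{The Long Run of Gradient Ascent in Bimatrix Games}

We write $p$ and $y$ for the mixed strategies of the row and column players. Their utilities are $p^TU_1y$ and $p^TU_2y$.

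\begin{theorem}\label{thm:game}
There is an absolute constant $c>0$ with the following property. From $F$ one can compute in polynomial time a bimatrix game and a rational $\delta>0$, for which there is a finite family of closed convex sets of row strategies, with union $\cD$, such that:
\begin{enumerate}
\item Any rational vector within $\ell_1$-distance $c$ of $\cD$ yields a fixed point of $F$ in polynomial time.
\item In every $\delta$-accurate run, the rounds with $p^t\notin\cD$ have total duration at most $1/\delta$.
\item In every $\delta$-accurate run of infinite duration, $p^t$ eventually stays in one set of the family.
\end{enumerate}
\end{theorem}

\subsection{What the row player stores}\label{sec:reg}

\textbf{Registers.} For $j\in\{0,1,2\}$, \emph{grid $j$} cuts the plane into square cells along the coordinate values $\Theta(\mathbb Z-j/3)$. A point is \emph{clear} of grid $j$ if both its coordinates are at least $\Theta/10$ from these values. An interval of length $3\Theta/10$ meets the values of at most one grid. Hence
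\begin{equation}\label{eq:clear}
\text{a set of diameter at most $\Theta/10$ is clear of some grid, and lies in one of its cells.}
\end{equation}

Points with $r\le\alpha$ lie in $[\frac18,\frac78]^2$. The cell of such a point in grid $j$ is specified by the first $\log_2(1/\Theta)$ binary digits of its coordinates, after a shift by $j\Theta/3$. If the point is clear, a linear circuit computes these digits exactly. The first digit of $\theta$ is $\clamp(10(\theta-\frac12)/\Theta)$, and we subtract it off and continue, as in \cite{DGP,CDT}.

Fix a binary code with polynomial-time encoding and decoding that corrects a constant fraction $c_0>0$ of errors \cite{Jus}. Boolean gates can be written as $\min$, $\max$ and $1-x$. So for each $i,j\in\{0,1,2\}$ there is a linear circuit, \emph{register $(i,j)$}, with two properties. Its outputs always lie in $[0,1]$. If $r(\psi_i(s))\le\alpha$ and $\psi_i(s)$ is clear of grid $j$, they equal the codeword of the cell containing $\psi_i(s)$.

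\vspace{8pt}\noindent\textbf{Gates.} Combine $G_1$, $G_2$ and the nine registers into one circuit. Using $\max\{a,b\}=a+\max\{0,b-a\}$, write it as a list of gates
\[
z_k=\max\{0,a_k(s,z_1,\dots,z_{k-1})\},\qquad k=1,\dots,N-2,
\]
where each $a_k$ is affine and each register output is a gate. Add copies of the outputs until each register, with its copies, occupies at least $N/10$ gates. Let $z^*(s)$ be the vector of gate values. Rescale the other gates so that $z^*(s)\in[0,1]^{N-2}$ for all $s\in[-3,3]^2$. There are affine functions $\hat G_k$ with $G_k(s)=\hat G_k(s,z^*(s))$. All of this has polynomial size.

Let $C\ge1$ bound the absolute values of the coefficients of the $a_k$. Put $\mu_k=(5C)^{-k}$ and
\[
\Phi(s,z)=\sum_k\mu_kz_k+\max\Big\{0,\ \max_k(-z_k),\ \max_k\big(a_k(s,z)-z_k\big)\Big\}.
\]
This is a maximum of $2N-3$ affine functions, which we call its \emph{pieces}.

\begin{lemma}\label{lem:sharp}
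For all $s$ and $z$, we have $\Phi(s,z)-\Phi(s,z^*(s))\ge\frac12\sum_k\mu_k|z_k-z_k^*(s)|$.
\end{lemma}

\begin{proof}
Let $e_k=z_k-z_k^*(s)$, let $d_k=z_k-\max\{0,a_k(s,z)\}$, and let $E=\sum_k\mu_k|e_k|$. We have $|e_k-d_k|\le C\sum_{j<k}|e_j|$ and $C\sum_{k>j}\mu_k\le\mu_j/4$. Hence $\sum_k\mu_k|e_k-d_k|\le E/4$.

The second term of $\Phi$ equals $\max_k\max\{0,-d_k\}$, and vanishes at $z^*(s)$. Since $\sum_k\mu_k\le1/4$, it is at least $\sum_k\mu_k(|d_k|-d_k)$. The difference in the lemma is therefore at least
\[
\sum_k\mu_k(e_k-d_k+|d_k|)\ge-\frac E4+\frac{3E}4=\frac E2.\qedhere
\]
\end{proof}

\noindent\textbf{Coordinates.} The row player has $m=2N$ actions $(k,\pm)$, for $1\le k\le N$. We describe her strategy by a point $\xi=(u,v)$, where $u\in\R^N$ sums to zero and $v=(s,z)\in\R^2\times\R^{N-2}$, through
\[
p_{k,\pm}=\frac1m+\frac{u_k\pm v_k}{8m}.
\]
This map multiplies all distances by $\sqrt2/(8m)$. Let $M$ be its linear part. The simplex corresponds to the polytope $P=\{\xi:\sum_ku_k=0,\ u_k\pm v_k\ge-8\}$, of diameter $8m$. It contains the box $Q=\{0\}\times[-2,2]^N$.

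Take any register $(i,j)$, and any cell of grid $j$ that contains a point with $r\le\alpha$. Consider the strategies in which every coordinate of every copy of that register is within $1/4$ of the cell's codeword. This set is closed and convex. These sets form our family, and $\cD$ is their union.

\begin{proof}[Proof of Theorem \ref{thm:game}, part 1]
Let $c=c_0/320$, and suppose $\|\hat p-p\|_1\le c$ with $p\in\cD$. Compute $\hat v_k=4m(\hat p_{k,+}-\hat p_{k,-})$. Then $\|\hat v-v\|_1\le8Nc$, so at most $32Nc=c_0N/10$ coordinates are off by $1/4$ or more. After rounding to bits, some copy of the relevant register has at most a fraction $c_0$ of errors. It decodes to the right cell, whose corners have $r\le\alpha+\Lambda\Theta=2\alpha$. We decode all copies of all registers, test a corner of each resulting cell, and apply (\ref{eq:round}).
\end{proof}

\subsection{The game}

An action of the column player consists of one entry from each of four \emph{menus}, one for each block $u,z,s_1,s_2$. An entry has a \emph{score}, which is an affine function of $\xi$, and a \emph{direction} in its block. Below, $\mathbf e_k$ is a standard basis vector, $K$ is a large number, and $\kappa=K^{-3}$.

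\begin{center}
\begin{tabular}{llll}
\hline
Menu & Entries & Score & Direction\\
\hline
$u$ & one for each $k$ & $u_k$ & $\frac1N\mathbf 1-\mathbf e_k$\\
$z$ & one for each piece $\Phi'$ of $\Phi$ & $\Phi'(s,z)$ & $-\nabla_z\Phi'$\\
 & two \emph{guards} for each $k$ & $K^9(\pm z_k-2)$ & $\mp\mathbf e_k$\\
$s_k$, for $k=1,2$ & two moves & $\pm\hat G_k(s,z)$ & $\pm\kappa$\\
 & two \emph{guards} & $K^9(\pm s_k-2)$ & $\mp\kappa$\\
\hline
\end{tabular}
\end{center}

For a column action $j$, let $b_j(\xi)$ be the sum of its four scores, and let $d_j$ be the concatenation of its four directions. There are at most $64N^2$ column actions. We choose $K$ to be a power of two, of polynomial bit length, such that:
\begin{itemize}
\item $K$ is at least $100$, $8m$, $1/c$, $1/\beta$ and $1/\rho$, and $\|d_j\|\le K$ whenever $\kappa\le1$;
\item all scores other than those of guards are $K$-Lipschitz, and bounded by $K$ in absolute value on $P$;
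\item $z^*$ is $K$-Lipschitz, and $\Phi(s,z)-\Phi(s,z^*(s))\ge\|z-z^*(s)\|/K$.
\end{itemize}
The last condition is possible by Lemma \ref{lem:sharp}. Each $b_j$ is then $K^{11}$-Lipschitz and bounded by $K^{11}$ on $P$. The payoffs are
\[
p^TU_1y=K^{-58}\sum_jy_j\ip{p}{Md_j},\qquad p^TU_2y=K^{-14}\sum_jy_j\,b_j(\xi(p)).
\]
The second formula defines a matrix, because $b_j(\xi(p))$ is affine on the simplex. Both matrices have Frobenius norm at most $1/K$, so the game is normalised as in Section \ref{sec:prelim}. Finally, set
\[
\delta=K^{-69},\qquad\zeta=K^{-6},\qquad\ell=K^{-28}.
\]
In our coordinates, an exact step of gradient ascent is
\[
\xi\mapsto\Pi_P\Big[\xi+\eta K^{-58}\sum_jy_jd_j\Big],\qquad y\mapsto\Pi\big[y+\eta K^{-14}b(\xi)\big],
\]
where the second projection is onto the column player's simplex. An error $\eta e$ moves $\xi$ by at most $K\eta\|e\|$.

Call $j$ a \emph{$\zeta$-best response} at $\xi$ if $b_j(\xi)\ge\max_{j'}b_{j'}(\xi)-\zeta$. Each of its four entries is then within $\zeta$ of the best score in its menu. Such responses push the row player towards the box, and towards the correct gate values.

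\begin{lemma}\label{lem:br}
Let $d$ be the direction of a $\zeta$-best response at $\xi=(u,s,z)\in P$, and let $d_z$ be its $z$-block. Then
\begin{equation}\label{eq:box}
\ip d{\xi-\Pi_Q\xi}\le-\tfrac12K^{-4}\,\dist(\xi,Q)+6\zeta .
\end{equation}
If moreover $s\in[-3,3]^2$, then
\begin{equation}\label{eq:track}
\ip{d_z}{z-z^*(s)}\le-\frac{\|z-z^*(s)\|}{2K}+\zeta .
\end{equation}
\end{lemma}

\begin{proof}
Write $\xi-\Pi_Q\xi=(u,\tilde s,\tilde z)$. Since $u$ sums to zero, its block contributes at most $-\max_ku_k+\zeta\le-\|u\|_\infty/N+\zeta$.

Suppose $\|\tilde z\|_\infty\ge4K^{-8}$. The chosen entry of the $z$-menu has score at least $K^9\|\tilde z\|_\infty-\zeta\ge K^9\|\tilde z\|_\infty/2>K$. It is therefore a guard, and contributes at most $-\|\tilde z\|_\infty/2$. If instead $\|\tilde z\|_\infty<4K^{-8}$, the contribution is at most $4K^{-7}\sqrt N$. In both cases it is at most $-\|\tilde z\|_\infty/2+4\zeta$. In the same way, block $s_k$ contributes at most $-\kappa|\tilde s_k|+8K^{-8}$. The sum is at most $-\frac\kappa2\|\xi-\Pi_Q\xi\|_\infty+6\zeta$, which gives (\ref{eq:box}).

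For (\ref{eq:track}), suppose first that the chosen entry is a piece $\Phi'$. Then
\[
\ip{d_z}{z-z^*}=\Phi'(s,z^*)-\Phi'(s,z)\le\Phi(s,z^*)-\Phi(s,z)+\zeta\le-\|z-z^*\|/K+\zeta .
\]
If it is a guard, its score is at least $-K-\zeta$, so $\pm z_k\ge3/2$. As $z_k^*\in[0,1]$, the inner product is at most $-1/2$. This suffices, because $\|z-z^*\|\le\mathrm{diam}(P)\le K$.
\end{proof}

\subsection{Analysis of an arbitrary run}

Fix a $\delta$-accurate run. Cut it into consecutive \emph{windows} of durations $\tau_n\in[K^{30},2K^{30}]$, possibly followed by one shorter remainder. Let $\xi^{(n)}=(u^{(n)},s^{(n)},z^{(n)})$ be the row player's point at the start of window $n$. Put $\ell_n=K^{-58}\tau_n\in[\ell,2\ell]$.

\begin{lemma}\label{lem:window}
Throughout window $n$, we have $\|\xi^t-\xi^{(n)}\|\le3K\ell$. Moreover, there is a convex combination $\bar d$ of directions of $\zeta$-best responses at $\xi^{(n)}$ such that, for every $\xi'\in P$,
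\begin{equation}\label{eq:window}
\|\xi^{(n+1)}-\xi'\|^2\le\|\xi^{(n)}-\xi'\|^2+2\ell_n\big(\ip{\bar d}{\xi^{(n)}-\xi'}+\zeta\big).
\end{equation}
\end{lemma}

\begin{proof}
All sums are over the window. Accuracy gives $\sum\eta_t\|e^t\|\le3K^{-39}$ and $\sum\eta_t^2\le2K^{-39}$. So $\xi$ moves by at most $K\ell_n+3K^{-38}\le3K\ell$.

Let $y^*$ be a pure best response at $\xi^{(n)}$. By non-expansiveness,
\[
\|y^{t+1}-y^*\|^2\le\|y^t-y^*\|^2-2\eta_tK^{-14}\ip{b(\xi^t)}{y^*-y^t}+\eta_t^2+3\eta_t\|e^t\| .
\]
Summing gives $\sum\eta_t\ip{b(\xi^t)}{y^*-y^t}\le\frac32K^{14}$. Hence the average $\bar y=\tau_n^{-1}\sum\eta_ty^t$ satisfies
\[
\ip{b(\xi^{(n)})}{y^*-\bar y}\le\tfrac32K^{-16}+2K^{11}\cdot3K\ell\le K^{-15}.
\]
So $\bar y$ puts mass at most $K^{-9}$ on actions that are not $\zeta$-best responses. Move this mass to $y^*$, and let $\bar d$ be the resulting mean direction. Then $\|\bar d-\sum_j\bar y_jd_j\|\le2K^{-8}$.

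For the row player, non-expansiveness gives
\[
\|\xi^{t+1}-\xi'\|^2\le\|\xi^t-\xi'\|^2+2\eta_tK^{-58}\Big\langle\sum_jy^t_jd_j,\ \xi^t-\xi'\Big\rangle+\eta_t^2K^{-114}+2K^2\eta_t\|e^t\| .
\]
Sum over the window, and measure the error terms in units of $2\ell_n$. Replacing $\xi^t$ by $\xi^{(n)}$ in the inner product costs at most $3K^2\ell$. Replacing the mean direction by $\bar d$ costs at most $2K^{-7}$. The last two terms cost at most $4K^{-9}$. The total is below $\zeta$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:game}, parts 2 and 3]
The run passes through three stages.

\vspace{4pt}\noindent\emph{Stage 1: reaching the box.} Let $D_n=\dist(\xi^{(n)},Q)\le K$. Taking $\xi'=\Pi_Q\xi^{(n)}$ in (\ref{eq:window}), and using (\ref{eq:box}), we obtain
\[
D_{n+1}^2\le D_n^2+2\ell_n\big(-\tfrac12K^{-4}D_n+7\zeta\big).
\]
If $D_n\ge1/2$, then $D_n^2$ drops by at least $\ell K^{-4}/4$. If $D_n<1/2$, then $D_{n+1}\le1$. So after at most $4K^6/\ell+1$ windows, $D_n\le1$ holds forever.

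From then on, $\|u^{(n)}\|_\infty\le1$ and $\|(s^{(n)},z^{(n)})\|_\infty\le3$. Changing the coordinate $s_k$ of $\xi^{(n)}$ by $\pm1$ therefore gives two points of $P$. Using them as $\xi'$ in (\ref{eq:window}), and expanding the squares, yields
\begin{equation}\label{eq:sstep}
\big|s_k^{(n+1)}-s_k^{(n)}-\ell_n\bar d_{s_k}\big|\le\ell_n\zeta\le\ell_n\kappa/2 .
\end{equation}
In particular, $\|s^{(n+1)}-s^{(n)}\|\le3\kappa\ell_n$.

\vspace{4pt}\noindent\emph{Stage 2: evaluating the circuit.} Let $E_n=\|z^{(n)}-z^*(s^{(n)})\|\le K$. Taking $\xi'=(u^{(n)},s^{(n)},z^*(s^{(n)}))\in P$ in (\ref{eq:window}), and using (\ref{eq:track}), we obtain
\[
\|z^{(n+1)}-z^*(s^{(n)})\|^2\le E_n^2-\ell_nE_n/K+4\ell_n\zeta .
\]
Meanwhile, $z^*(s)$ moves by at most $3K\kappa\ell_n\le\ell_n/(8K)$.

If $E_n\ge K^{-3}/2$, the right side is at most $E_n^2-\ell_nE_n/(2K)\le(E_n-\ell_n/(4K))^2$. Hence $E_{n+1}\le E_n-\ell/(8K)$. If $E_n<K^{-3}/2$, then $E_{n+1}\le E_n+\sqrt{8\ell\zeta}+\ell\le K^{-3}$. So after at most $8K^2/\ell+1$ further windows, $E_n\le K^{-3}$ holds forever.

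\vspace{4pt}\noindent\emph{Stage 3: following the planar field.} We now have $|\hat G_k(s^{(n)},z^{(n)})-G_k(s^{(n)})|\le K^{-2}\le\beta/2$. Suppose that $G_k(s^{(n)})\ge\beta$, which forces $s^{(n)}_k<1$. In the $s_k$-menu, the move with direction $+\kappa$ has score at least $\beta/2>\zeta$. Both entries with direction $-\kappa$ have negative scores. Hence $\bar d_{s_k}=\kappa$. Symmetrically, $G_k(s^{(n)})\le-\beta$ implies $\bar d_{s_k}=-\kappa$. By (\ref{eq:sstep}), the remaining points $s^{(n)}$ form a $\lambda$-relay sequence, with $\lambda=\kappa\ell/2\le\rho/7$.

Consider a window of this stage with $r(\psi_i(s^{(n)}))\le\alpha$. By (\ref{eq:clear}), the point $\psi_i(s^{(n)})$ is clear of some grid $j$. So register $(i,j)$ of $z^*(s^{(n)})$ holds the codeword of its cell. Throughout the window, $\|z^t-z^*(s^{(n)})\|\le K^{-3}+3K\ell<1/4$. Thus $p^t$ lies in the corresponding set of the family.

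By Proposition \ref{prop:relay}, at most $10K^3/\ell$ windows of this stage are not of this kind. Together with the first two stages and the remainder, at most $5K^{34}$ windows contain a round with $p^t\notin\cD$. Their total duration is at most $10K^{64}\le1/\delta$, which proves part 2.

If the duration is infinite, apply the second claim of Proposition \ref{prop:relay} and (\ref{eq:clear}). The same candidate, grid and cell then serve for all late windows, which proves part 3.
\end{proof}

\subsection{Consequences}\label{sec:conseq}

To pass from runs to equilibria, we need the quantitative form of Proposition \ref{prop:stat}.

\begin{proposition}\label{prop:mass}
In the game of Theorem \ref{thm:game}, let $\Reg(\sigma)\le\delta^9$. Then with probability at least $0.98$ under $\sigma$, the row strategy is within $\ell_1$-distance $c/2$ of $\cD$.
\end{proposition}

\begin{proof}
Apply Proposition \ref{prop:stat} with $\eta=\delta^9$, so that $W_1(\nu,\sigma)+\E\|e^t\|\le48\delta^3$. Stop the run at a duration between $100/\delta$ and $101/\delta$. By Markov's inequality, $\sum_t\eta\|e^t\|\le\delta$ except with probability $4848\delta$. In that event the run is $\delta$-accurate, and at most one percent of its rounds have $p^t\notin\cD$. By stationarity, $\nu(p\notin\cD)\le0.01+4848\delta$.

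Under an optimal coupling of $\nu$ and $\sigma$, the row strategies are more than $c/2$ apart in $\ell_1$ with probability at most $96\sqrt m\,\delta^3/c$. These probabilities sum to less than $0.02$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:ppad}]
A Nash equilibrium is fixed by every $\Gamma_\eta$, so it solves (a), (b) and (c). Finding one is in PPAD \cite{CDT}.

For hardness, we combine Theorems \ref{thm:mehta} and \ref{thm:game}. Every trajectory has a $\delta$-accurate tail of infinite duration. Its row strategies eventually stay in one closed convex subset of $\cD$. This subset contains all accumulation points of the iterates and of their averages, which settles (a) and (b).

If $x$ is chain recurrent, repeat forever a $\delta/2$-accurate loop through $x$ of duration at least $1$. Any interval of rounds consists of whole loops and at most two partial ones, so the result is $\delta$-accurate. It visits $x$ infinitely often, so the row strategy of $x$ lies in $\cD$. This settles (c).

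Finally, run the supposed sampler with $\epsilon=\delta^9$, which has polynomial bit length. Its output can be coupled with a sample from an $\epsilon$-local CCE so that the row strategies are within $c/2$ with probability at least $4/5$. By Proposition \ref{prop:mass}, the output yields a fixed point of $F$ with probability at least $0.78$.
\end{proof}

The same proof covers extragradient and optimistic gradient ascent with vanishing step sizes, as these are runs whose gradient errors tend to zero. Our last result concerns certificates. Its second half is the local search argument used in \cite{BPP}.

\begin{corollary}\label{cor:pls}
Let $\epsilon=\delta^9$. The game of Theorem \ref{thm:game} admits a function $h$ with $\epsilon h\in\cH$, such that $\ip{\nabla h}g\ge1/2$ wherever the row strategy is at $\ell_1$-distance at least $c$ from $\cD$. Suppose that an algorithm, given $F$, evaluates one such function at any rational profile to $k$ binary digits, in time polynomial in $k$ and the input size. Then $\mathrm{PPAD}\subseteq\mathrm{PLS}$.
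\end{corollary}

\begin{proof}
Let $q=\clamp(2\,\dist_{\ell_1}(p,\cD)/c-1)$. By Proposition \ref{prop:mass}, every $\sigma$ satisfies $\E_\sigma q\le0.02+\Reg(\sigma)/\epsilon$. By the minimax theorem, some $h$ with $\epsilon h\in\cH$ has $\ip{\nabla h}g\ge q-0.03$ everywhere. This proves the first claim.

For the second, take $\eta=\epsilon/6$. By Proposition \ref{prop:sound}, the step $\Gamma_\eta$ raises $h$ by at least $\eta/4$ wherever $\ip{\nabla h}g\ge1/2$. Round each step to a grid in $X$ with error at most $\epsilon\eta/100$, and evaluate $h$ to within $\eta/100$. Finding a grid point at which the rounded step fails to raise the computed value is a PLS problem. The row strategy of any such point is within $c$ of $\cD$, so it yields a fixed point of $F$.
\end{proof}

\section{Further Directions \& Extensions}

Local CCE describe gradient ascent completely, up to small errors. They can be approximated in time polynomial in $1/\epsilon$, but not in time polynomial in $\log(1/\epsilon)$ unless PPAD is easy. We close with three questions that our arguments leave open.

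\subsubsection*{Small payoffs}
Our row player is exponentially slower than her opponent, and the payoffs use exponentially separated scales.
\begin{center}\emph{Does Theorem \ref{thm:ppad} hold for integer payoffs of polynomial magnitude?}\end{center}

\subsubsection*{Multiplicative weights}
Lemma \ref{lem:window} relies on the column player having low regret on every window, whatever happened before. Multiplicative weights lacks this property.
\begin{center}\emph{Is it PPAD-hard to find a long-run average of multiplicative weights from some interior start?}\end{center}

\subsubsection*{The exponent}
Theorem \ref{thm:complete} gives the exponent $1/3$, and Example \ref{ex:half} rules out anything above $1/2$.
\begin{center}\emph{What is the best exponent on arbitrary convex action sets?}\end{center}

\end{document}
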